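# A short proof of the Calabi–Yau bound for Sasakian Hodge numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirst, Sá Earp and Silva proved that the Sasakian Hodge numbers of a Calabi–Yau link are bounded by the stringy Hodge numbers of the underlying weighted hypersurface, and they computed the gap in bidegree $(n-1,1)$. We derive their theorem from the definitions by summing one geometric series and using one short exact sequence. We also give a short proof of their formula for the Sasakian Hodge numbers in terms of the weights.

## 1. Statements and previous work

Let $N=n+2\ge4$, and let $\mathbb C^*$ act on $\mathbb C^N$ with positive weights $w_1,\dots,w_N$ whose greatest common divisor is $1$. Let $f$ be weighted homogeneous of degree $d$, with an isolated critical point at $0$. Put
$$Y=f^{-1}(0)\setminus 0,\qquad X=Y/\mathbb C^*,\qquad K=Y\cap S^{2N-1}.$$
Write $h_S^{p,q}$ for the Sasakian Hodge numbers of the link $K$, and $h_{st}^{p,q}$ for the stringy Hodge numbers of $X$.

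For $F\subseteq\{1,\dots,N\}$ put
$$w_F=\sum_{i\in F}w_i,\qquad g_F=\gcd(w_i:i\in F),\qquad X_F=(Y\cap\mathbb C^F)/\mathbb C^*.$$
Let $m_F(k)$ be the number of monomials of weighted degree $k$ in the variables $z_i$, $i\in F$. When $F$ is the full index set we write $w$ and $m(k)$.

The main theorem is the Calabi–Yau bound of [HSS], with its defect formula and its refinement for threefolds.

**Theorem 1.** *Suppose $d=w$.*

1. *If $p+q=n$, then $h_S^{p,q}\le h_{st}^{p,q}-\delta_{pq}$.*
2. *If $n\ge3$, then*
$$h_{st}^{n-1,1}-h_S^{n-1,1}=\sum_{|F|=n,\ g_F>1}(g_F-1)\,m_F(d-w_F).$$
3. *For each $F$ in this sum, $X_F$ is the locus where the stabiliser contains $\mu_{g_F}$. It is irreducible of dimension $n-2$, with geometric genus $h^{n-2,0}(X_F)=m_F(d-w_F)$. At its general point the stabiliser is $\mu_{g_F}$ and $X$ has a transverse $A_{g_F-1}$ singularity. For $n=3$ the $X_F$ are smooth curves, and $h_S^{2,1}=h_{st}^{2,1}$ if and only if all of them are rational.*

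We also reprove the weight determinacy results of [HSS], which hold for every $d$. Let $M=\mathbb C[z]/(\partial_1f,\dots,\partial_Nf)$ be the Milnor algebra, and write
$$P(s)=\prod_{i=1}^N\frac{1-s^{d-w_i}}{1-s^{w_i}}=\sum_kc_ks^k .$$

**Theorem 2.** *We have $\dim M_k=c_k$ for all $k$. Moreover $h_S^{0,0}=1$, $h_S^{p,q}=0$ for $0<p+q<n$, and for $p+q=n$*
$$h_S^{p,q}=c_{(p+1)d-w}=\sum_{|I|\le p}(-1)^{|I|}\,m\big((p+1-|I|)d-w+w_I\big).$$

### Previous proofs

The bound for $n=3$ and weight determinacy were conjectured in [A+]. The only proof of Theorem 1 as stated that I know is the one in [HSS]. It uses:

- Yasuda's comparison of stringy and orbifold Hodge numbers [Ya], which rests on motivic integration over stacks, together with the Reid–Tai criterion;
- Milnor's connectivity theorem and the Gysin sequence, for the untwisted sector;
- local cohomology of Cohen–Macaulay rings and orbifold adjunction, for the twisted sectors;
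- a classification of those sectors by cases, using Krull's height theorem.

One could instead start from the Landau–Ginzburg correspondence [CR], but that route needs both Yasuda's theorem and the Jacobian-ring description of cohomology. For generic anticanonical hypersurfaces in simplicial Gorenstein toric Fano varieties, the orbifold number $h^{n-1,1}$ was computed by Poddar [Po].

The Hilbert series in Theorem 2 is classical (see [MO]). Its relation to Hodge numbers is due to Steenbrink [St2] and Itoh [It].

### What is new

The contribution is a simpler proof, which uses none of the four items above. There are two simplifications.

First, we prove the sector formula for the stringy $E$-function directly (Step 2). The $\mathbb C^*$-action supplies explicit Zariski charts that are étale over toric varieties, and on such a chart the formula is a geometric series. The summation is the one Batyrev used for toric varieties [Ba, Thm. 4.3]; see also [BD]. Borisov and Mavlyutov [BM, §2] applied it to hypersurfaces transverse to the orbits of a Gorenstein toric variety. Our charts need neither transversality nor a Gorenstein ambient space, and both can fail here.

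Second, we never determine the cohomology of $X$ or of $K$. The gap in Theorem 1(2) is the sum of the single number $h^{0,n-2}$ over all fixed loci, *including $X$ itself*. One exact sequence computes that number for all of them (Step 3).

Section 3 proves Theorem 1. Section 4 proves Theorem 2 and is not needed for Theorem 1. We do not revisit the applications in [HSS], namely the fourfold Libgober–Wood relation and the datasets.

## 2. Definitions and standard facts

**The cone.** The critical set of $f$ is $\mathbb C^*$-invariant and every orbit accumulates at $0$. Hence $\mathrm df\neq0$ away from $0$, and $Y$ is smooth.

In three or more variables, two nonconstant homogeneous factors of $f$ would have a common nonzero root, which would be a critical point. So $f$ is irreducible. It is not a scalar multiple of a coordinate, because $0$ is critical. Therefore:

$(*)$ *$Y$ is irreducible, and its general point has all coordinates nonzero.*

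**Slices.** Let $y\in Y$, $A=\{i:y_i\ne0\}$ and $r=g_A$. The stabiliser of $y$ is $G=\mu_r$. Choose a Laurent monomial $\chi$ of degree $r$ in the $z_i$, $i\in A$, and put
$$Y_A=\{z\in Y: z_i\ne0\text{ for } i\in A\},\qquad T=\{z\in Y_A:\chi(z)=\chi(y)\}.$$
Since $\chi(t\cdot z)=t^r\chi(z)$, the slice $T$ meets each orbit in $Y_A$ transversally, in exactly one $G$-orbit. So $T$ is smooth, $Y_A=(\mathbb C^*\times T)/G$, and $T/G$ is a Zariski open neighbourhood of $[y]$ in $X$.

**Hodge numbers.** Let $Z$ be a projective variety with quotient singularities, and let $\Omega_Z^p$ be the sheaf of invariant $p$-forms on its local charts. The cohomology of $Z$ is pure, with $h^{p,q}(Z)=\dim H^q(Z,\Omega^p_Z)$ [St1, §1]. Thus $h^{p,q}(Z)=h^{q,p}(Z)$, and the Hodge–Deligne polynomial is
$$E(Z)=\sum(-1)^{p+q}h^{p,q}(Z)u^pv^q.$$
On arbitrary varieties, $E$ is additive over locally closed strata and multiplicative on products. Put $L=uv=E(\mathbb C)$.

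**Sasakian Hodge numbers.** These are the primitive basic Hodge numbers of the Reeb flow on $K$:
$$h_S^{p,q}=h_B^{p,q}-h_B^{p-1,q-1}\qquad(p+q\le n).$$
Equivalently, they count harmonic $(p,q)$-forms on $K$ [BG, §7.2]. The Reeb flow is the weighted circle action, and $Y\cong K\times\mathbb R_{>0}$. So basic forms are locally the $G$-invariant forms on the slices $T$. The Dolbeault lemma, averaged over $G$, gives $h_B^{p,q}=h^{p,q}(X)$. Hence
$$h_S^{p,q}=h^{p,q}(X)-h^{p-1,q-1}(X).\tag{1}$$

**Stringy Hodge numbers.** Let $U$ be a variety with Gorenstein canonical singularities, not necessarily complete. Take a resolution whose exceptional divisors $D_j$ have simple normal crossings and discrepancies $b_j$. Let $D_J^\circ$ be the set of points lying on exactly the $D_j$ with $j\in J$. Batyrev's definition is
$$E_{st}(U)=\sum_JE(D_J^\circ)\prod_{j\in J}\frac{L-1}{L^{b_j+1}-1}.\tag{2}$$
It is independent of the resolution [Ba, Def. 3.1, Thm. 3.4]. This fact is needed even to state Theorem 1, and we assume no other property of $E_{st}$. When $E_{st}(X)$ is a polynomial, it is written $\sum(-1)^{p+q}h^{p,q}_{st}u^pv^q$.

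**Punctured affine space.** Let $W_F=\mathbb C^F\setminus0$. The Čech complex of the cover by the sets $\{z_i\ne0\}$ gives the following [Ha, proof of III.5.1].

$(\mathrm C)$ *For $q\ge1$, the group $H^q(W_F,\mathcal O)$ vanishes unless $q=|F|-1$. In that case it has a basis consisting of the monomials with all exponents negative.*

A subscript on a cohomology group denotes weighted degree. We also use textbook toric geometry [Fu, §§2.2, 2.6, 3.1].

## 3. Proof of Theorem 1

For $t\in\mathbb C^*$ let $F(t)=\{i:t^{w_i}=1\}$. The fixed locus of $t$ is $Y^t=Y\cap\mathbb C^{F(t)}$, and its image in $X$ is $X^t=X_{F(t)}$. It is nonempty for only finitely many $t$, all roots of unity. Sums over $t$ run over these.

In a chart $T/G$, the locus $X^t$ is $T^t/G$ if $t\in G$, and is empty otherwise. An automorphism of finite order can be linearised near a fixed point, so $T^t$ is smooth and $X^t$ has quotient singularities.

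### Step 1. Ages

Let $y\in Y^t$. Since $f(t\cdot z)=t^df(z)$, the element $t$ acts on $\mathbb C^N/T_yY$ by $t^d$. Its eigenvalues on $T_yY$ are therefore $t^{w_1},\dots,t^{w_N}$ with one copy of $t^d$ removed. They do not depend on $y$, and their product is $t^{w-d}=1$.

Write these eigenvalues as $e^{2\pi i\theta}$ with $0\le\theta<1$. The sum of the $\theta$ is an integer $a(t)$, the *age* of $t$.

By $(*)$, the general point of $Y$ has trivial stabiliser. So if $t\ne1$, some eigenvalue differs from $1$, and then at least two do. If exactly two do, their $\theta$'s add up to $1$. Thus, for $t\neq1$,
$$a(t)\ge1,\qquad \dim X^t\le n-2,\qquad a(t)=1\ \text{ if }\dim X^t=n-2.\tag{3}$$

### Step 2. The sector formula

We claim that $X$ is Gorenstein canonical and that, for every Zariski open $U\subseteq X$,
$$E_{st}(U)=\sum_tL^{a(t)}E(U\cap X^t).\tag{4}$$
The first assertion is local. Both sides of (4) satisfy inclusion–exclusion in $U$; for the left side, restrict one resolution of $X$. So it suffices to treat the open subsets of one neighbourhood of each point $[y]$.

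*The chart.* Take the slice $T$ and the group $G$ at $y$. The functions $z_i-y_i$ are $G$-eigenfunctions, and some $n$ of them are local coordinates on $T$ at $y$. These define an equivariant map $x:T\to\mathbb C^n$, where $t\in G$ acts on $\mathbb C^n$ as $\operatorname{diag}(e^{2\pi i\theta_j(t)})$ with $\theta(t)\in[0,1)^n$.

Write $|\lambda|$ for the sum of the coordinates of a vector $\lambda$. Since $G$ fixes the direction of the $\mathbb C^*$-orbit at $y$, Step 1 shows that $G$ acts faithfully on $\mathbb C^n$ and that $|\theta(t)|=a(t)$.

The induced map $T/G\to\mathbb C^n/G$ is an analytic isomorphism near $[y]$, and it matches $X^t$ with $(\mathbb C^n)^t/G$ there. Hence, on some Zariski neighbourhood of $[y]$, the map is étale and $X^t$ is the preimage of $(\mathbb C^n)^t/G$ for each $t\in G$. Let $U$ be open in this neighbourhood.

For $I\subseteq\{1,\dots,n\}$, let $O_I\subset\mathbb C^n/G$ be the locus where exactly the coordinates in $I$ vanish. Let $U_I\subseteq U$ be its preimage. Then, for $t\in G$,
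$$U\cap X^t=\bigsqcup_{I\supseteq\operatorname{supp}\theta(t)}U_I.\tag{5}$$

*The resolution.* The quotient $\mathbb C^n/G$ is the toric variety of the orthant $\mathbb R^n_{\ge0}$ and the lattice
$$\Lambda=\bigsqcup_{t\in G}\big(\mathbb Z^n-\theta(t)\big).$$
Its torus orbits are the $O_I$, corresponding to the open faces $\mathbb R^I_{>0}$. The function $|\cdot|$ is integral on $\Lambda$ and equals $1$ on the standard basis vectors. So $\mathbb C^n/G$ is Gorenstein, and the toric divisor of a primitive vector $\rho$ in the orthant has discrepancy $|\rho|-1\ge0$ [Ba, Prop. 4.1].

Choose a smooth subdivision of the orthant, and pull the resulting toric resolution back to $U$. The map is étale, so this is a resolution of $U$ with the same discrepancies. In particular $U$ is Gorenstein canonical. In (2) we may include all the toric divisors, since the non-exceptional ones contribute a factor $1$. The strata are then indexed by the cones of the subdivision.

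*The sum.* Let $\tau$ be such a cone, with primitive generators $\rho_1,\dots,\rho_k$ and relative interior $\tau^\circ\subseteq\mathbb R^I_{>0}$. Its orbit maps to $O_I$ as a projection $O_I\times(\mathbb C^*)^{|I|-k}\to O_I$, because a surjection of lattices splits. So its stratum is $U_I\times(\mathbb C^*)^{|I|-k}$. Expanded in $L^{-1}$, its term in (2) is
$$E(U_I)(L-1)^{|I|}\prod_{j=1}^k\frac1{L^{|\rho_j|}-1}=E(U_I)(L-1)^{|I|}\sum_{\lambda\in\Lambda\cap\tau^\circ}L^{-|\lambda|}.$$

For fixed $I$, these sets $\tau^\circ$ partition $\mathbb R^I_{>0}$. Rounding up coordinates shows that the points of $\Lambda\cap\mathbb R^I_{>0}$ are, each exactly once, the vectors $\beta-\theta(t)$ with $\beta\in\mathbb Z^I_{>0}$, $t\in G$ and $\operatorname{supp}\theta(t)\subseteq I$. Since $\sum_\beta L^{-|\beta|}=(L-1)^{-|I|}$, we obtain
$$E_{st}(U)=\sum_IE(U_I)\sum_{t\in G,\ \operatorname{supp}\theta(t)\subseteq I}L^{a(t)}.$$
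By (5), this is (4).

### Step 3. One exact sequence

This step allows $t=1$ and does not use $d=w$. Put $F=F(t)$ and $f_F=f|_{\mathbb C^F}$. We claim that, for $q\ge1$,
$$h^{0,q}(X^t)=\begin{cases}m_F(d-w_F)&\text{if } f_F\ne0\text{ and }|F|=q+2,\\ 0&\text{otherwise.}\end{cases}\tag{6}$$

The quotient map $Y^t\to X^t$ is affine, so $H^q(X^t,\mathcal O)=H^q(Y^t,\mathcal O)_0$. By (C), the higher cohomology of $W_F$ vanishes in weighted degree $0$. If $f_F=0$, then $Y^t=W_F$ and we are done.

If $f_F\ne0$, then $t^d=1$. For $j\notin F$ we then have $t^{d-w_j}\ne1$, so $\partial_jf$ vanishes on $\mathbb C^F$. Hence $\mathrm df_F\ne0$ on $W_F$, and the sequence
$$0\to\mathcal O_{W_F}\xrightarrow{\,f_F\,}\mathcal O_{W_F}\to\mathcal O_{Y^t}\to0$$
is exact. It gives $H^q(Y^t,\mathcal O)_0\cong H^{q+1}(W_F,\mathcal O)_{-d}$. There are $m_F(d-w_F)$ monomials of degree $-d$ with all exponents negative, so (C) gives (6).

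### Step 4. Conclusion

Take $U=X$ in (4), compare coefficients, and subtract (1). For $p+q=n$ this gives
$$h_{st}^{p,q}-h_S^{p,q}=h^{p-1,q-1}(X)+\sum_{t\ne1}h^{p-a(t),\,q-a(t)}(X^t).\tag{7}$$

*Part 1.* Every term on the right is nonnegative. If $p=q$, the first term is at least $1$, because the $(p-1)$-th power of an ample class is nonzero.

*Part 2.* Take $(p,q)=(n-1,1)$. An element $t\neq1$ contributes $h^{n-2,0}(X^t)$ if $a(t)=1$, and $0$ otherwise. In the latter case $\dim X^t<n-2$ by (3), so $h^{n-2,0}(X^t)=0$ as well. By Hodge symmetry,
$$h_{st}^{n-1,1}-h_S^{n-1,1}=\sum_{t}h^{0,n-2}(X^t),$$
where the sum now includes $t=1$. As $n\ge3$, formula (6) applies, and only the $t$ with $|F(t)|=n$ contribute.

The set $Y^t$ is cut out of $W_{F(t)}$ by one homogeneous equation, and for $t\neq1$ it has dimension at most $n-1$ by (3). So for $t\neq1$ we have $|F(t)|\le n$, and $f_{F(t)}\ne0$ when equality holds. Therefore, for a set $F$ of size $n$,
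$$F(t)=F\iff t\ne1\text{ and }F(t)\supseteq F\iff t\in\mu_{g_F}\setminus\{1\}.$$
Each of these $g_F-1$ elements contributes $m_F(d-w_F)$ by (6). This proves part 2.

*Part 3.* Let $t$ generate $\mu_{g_F}$. We have just seen that $X^t=X_F$ and $f_F\neq0$. So $X_F$ is the stated locus, it has dimension $n-2$, and (6) gives its genus.

By Step 3, $f_F$ has an isolated critical point, in $n\ge3$ variables. So $(*)$ applies to it: $X_F$ is irreducible, with general stabiliser $\mu_{g_F}$. By Step 1 this cyclic group acts faithfully and with determinant $1$ on the normal plane, which gives an $A_{g_F-1}$ singularity. Finally, a curve with quotient singularities is smooth, and its genus vanishes exactly when it is rational. ∎

## 4. Proof of Theorem 2

Here $d$ is arbitrary. We compute on the punctured cone, an approach that goes back at least to Naruki [Na]. Both halves of the theorem then follow from (C).

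**The Hilbert series.** Let $W=\mathbb C^N\setminus0$. Let $\Gamma^p=H^0(W,\Omega^p_W)$ be the module of polynomial $p$-forms, graded with $\deg \mathrm dz_i=w_i$. Since $\mathrm df$ vanishes nowhere on $W$, the sheaves $R^p=\Omega_W^p/(\mathrm df\wedge\Omega_W^{p-1})$ are locally free, and there are exact sequences
$$0\to R^{p-1}\xrightarrow{\,\mathrm df\wedge\,}\Omega^p_W\to R^p\to0,\qquad\quad 0\to R^p\xrightarrow{\,f\,}R^p\to\Omega^p_Y\to0.\tag{8}$$
Both injections raise degree by $d$. Also $R^0=\mathcal O_W$, and $\mathrm df\wedge$ identifies $R^{n+1}$ with $\Omega^N_W$.

By (C), $H^q(\Omega^p_W)=0$ for $1\le q\le n$. Induction on $p$, using the first sequence, gives
$$H^q(R^p)=0\qquad(q\ge1,\ p+q\le n).\tag{9}$$
Hence $\Gamma^p\to H^0(R^p)$ is onto for $p\le n$. It follows that the complex
$$0\to\Gamma^0\xrightarrow{\mathrm df\wedge}\cdots\xrightarrow{\mathrm df\wedge}\Gamma^N\to M\,\mathrm dz\to0,\qquad \mathrm dz=\mathrm dz_1\wedge\dots\wedge \mathrm dz_N,$$
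is exact. Taking the alternating sum, the Hilbert series of $M\,\mathrm dz$ is
$$\prod_i\frac{s^{w_i}-s^d}{1-s^{w_i}}=s^wP(s).$$
So $\dim M_k=c_k$.

Let $p+q=n$. The identity $s^{Nd-2w}P(1/s)=P(s)$ gives $c_{(p+1)d-w}=c_{(q+1)d-w}$. Expanding the numerator of $P$ gives the alternating sum in the theorem, since for $|I|>p$ the argument of $m$ is negative.

**Forms on $Y$.** The connecting maps of the first sequence in (8) give isomorphisms of $\mathbb C[z]$-modules
$$M\,\mathrm dz\cong H^1(R^n)\cong H^2(R^{n-1})\cong\dots\cong H^n(R^1).$$
The first lowers degree by $2d$, and each of the others by $d$. By Euler's identity, $f$ annihilates these modules.

Let $p\ge1$, $q\ge0$ and $p+q\le n$. Then $H^q(R^p)_0=0$. For $q\geq1$ this is (9), and for $q=0$ the group is a quotient of $\Gamma^p_0=0$. The second sequence in (8) now gives
$$H^q(\Omega_Y^p)_0\cong H^{q+1}(R^p)_{-d}\cong\begin{cases}0&\text{if }p+q<n,\\ M_{(q+1)d-w}&\text{if }p+q=n.\end{cases}\tag{10}$$

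**The Hodge numbers.** By symmetry we may assume $p\le q$, and we use induction on $p$. The case $p=0$ follows from $(*)$ and from (6) with $t=1$.

Let $p\ge1$, and let $\pi:Y\to X$ be the quotient map. On $Y_A=(\mathbb C^*\times T)/G$, a form of weighted degree $0$ is uniquely $\alpha+\frac{\mathrm dt}{t}\wedge\alpha'$, where $\alpha$ and $\alpha'$ are $G$-invariant forms on $T$. So contraction with the Euler vector field gives an exact sequence
$$0\to\Omega_X^p\to(\pi_*\Omega_Y^p)_0\to\Omega_X^{p-1}\to0.$$
Its cohomology sequence contains
$$H^{q-1}(\Omega_Y^p)_0\to H^{q-1}(\Omega_X^{p-1})\to H^q(\Omega_X^p)\to H^q(\Omega_Y^p)_0\to H^q(\Omega_X^{p-1}).$$
The first term vanishes by (10). By (1), the last term has dimension $\sum_{j=0}^{p-1}h_S^{p-1-j,\,q-j}$. This is zero by induction, because each bidegree in the sum has total degree strictly between $0$ and $n$. Hence $h_S^{p,q}=\dim H^q(\Omega_Y^p)_0$, and (10) completes the proof. ∎

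In particular, the Hilbert function of $M$, the Milnor number and the Sasakian Hodge numbers depend only on $d$ and the unordered weights. For $N=5$ and $d=w$ the same holds for the Crowley–Nordström invariant. As in [HSS], this follows from the formula of [CRS, Thm. 2]:
$$\nu\equiv1+\dim M-3\sum_{k:\ d\,\nmid\,k+w}(-1)^{\lfloor (k+w)/d\rfloor}\dim M_k\pmod{48}.$$

## References

- [A+] D. Aggarwal, Y.-H. He, E. Heyes, E. Hirst, H. N. Sá Earp, T. S. R. Silva, *Machine learning Sasakian and $G_2$ topology on contact Calabi–Yau 7-manifolds*, Phys. Lett. B 850 (2024).
- [Ba] V. Batyrev, *Stringy Hodge numbers of varieties with Gorenstein canonical singularities*, in Integrable Systems and Algebraic Geometry, World Scientific, 1998; arXiv:alg-geom/9711008.
- [BD] V. Batyrev, D. Dais, *Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry*, Topology 35 (1996).
- [BG] C. Boyer, K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.
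- [BM] L. Borisov, A. Mavlyutov, *String cohomology of Calabi–Yau hypersurfaces via mirror symmetry*, Adv. Math. 180 (2003); arXiv:math/0109096.
- [CR] A. Chiodo, Y. Ruan, *LG/CY correspondence: the state space isomorphism*, Adv. Math. 227 (2011); arXiv:0908.0908.
- [CRS] O. Calvo-Andrade, L. Rodríguez Díaz, H. N. Sá Earp, *Gauge theory and $G_2$-geometry on Calabi–Yau links*, Rev. Mat. Iberoam. 36 (2020).
- [Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
- [Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [HSS] E. Hirst, H. N. Sá Earp, T. S. R. Silva, *Sasakian Hodge numbers of Calabi–Yau links*, arXiv:2611.17419.
- [It] M. Itoh, *Sasakian manifolds, Hodge decomposition and Milnor algebras*, Kyushu J. Math. 58 (2004).
- [MO] J. Milnor, P. Orlik, *Isolated singularities defined by weighted homogeneous polynomials*, Topology 9 (1970).
- [Na] I. Naruki, *Some remarks on isolated singularity and their application to algebraic manifolds*, Publ. RIMS 13 (1977).
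- [Po] M. Poddar, *Orbifold Hodge numbers of Calabi–Yau hypersurfaces*, arXiv:math/0107152.
- [St1] J. Steenbrink, *Mixed Hodge structure on the vanishing cohomology*, in Real and Complex Singularities (Oslo 1976), 1977.
- [St2] J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977).
- [Ya] T. Yasuda, *Twisted jets, motivic measures and orbifold cohomology*, Compositio Math. 140 (2004).
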